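\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}
\usepackage[pdfborder={0 0 0}]{hyperref}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\mw}{\mathcal{M}_w}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\IPC}{\mathrm{IPC}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\hif}{\A_{\mathrm{HIF}}}
\newcommand{\trc}{\A_{\mathrm{trace}}}

\begin{document}

\title{Cupping Classes and Universal Factors of the Muchnik Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

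\begin{abstract}
We prove in ZFC that the factors of the Muchnik lattice given by hyperimmune-freeness and by computable traceability have intuitionistic propositional logic (IPC) as their theory, which answers two questions of Kuyper. The same holds for the factor given by any non-zero Turing degree, and for the factor given by the completions of Peano arithmetic. In fact, each of these factors embeds every Brouwer algebra of size at most the continuum whose least element is meet-irreducible.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Kolmogorov suggested that intuitionistic logic should be read as a calculus of problems. Medvedev \cite{medvedev} and Muchnik \cite{muchnik} made this precise by identifying a problem with a set of functions, its solutions, and comparing problems by means of Turing reductions. The two resulting lattices validate intuitionistic propositional logic (IPC), but they also validate $\neg p \vee \neg\neg p$. One can try to remove such extra laws by passing to a factor, that is, by interpreting falsity as some fixed unsolvable problem $\B$. Skvortsova \cite{skvortsova} constructed a problem for which the factor of the Medvedev lattice has theory exactly IPC, and Sorbi and Terwijn \cite{sorbi-terwijn} did the same for the Muchnik lattice $\mw$. Both problems were built for the purpose.

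The first natural examples are due to Kuyper \cite{kuyper}. He introduced \emph{splitting classes}, which are certain countable downwards closed classes $\A$ of functions, and proved that $\Th(\mw/\overline{\A}) = \IPC$ for each of them. The low functions form such a class. Subsequently Kuyper \cite{kuyper-medvedev} obtained factors of the Medvedev lattice with theory IPC from computably independent sets, and recently Ganchev, Shafer, Slaman, Sorbi and Soskova \cite{gssss} constructed a splitting class in the enumeration degrees.

The method of splitting classes is limited by cardinality. Kuyper extended it to classes of size $\aleph_1$, but the class $\hif$ of hyperimmune-free functions and the class $\trc$ of computably traceable functions have size $\cc = 2^{\aleph_0}$. For these two classes he therefore obtained IPC only under the continuum hypothesis, and he asked whether ZFC suffices \cite[Questions 6.6 and 6.11]{kuyper}. To our knowledge both questions have remained open.

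We answer them positively. Our method applies to many other standard problems, and it determines not only the theory of the factor but all of its subalgebras of size at most $\cc$. Throughout, we work in ZFC.

\begin{thm}\label{thm-main}
Let $\B$ be any of the following mass problems:
\begin{enumerate}[\rm (i)]
\item $\overline{\hif}$ or $\overline{\trc}$;
\item a non-empty countable set of non-computable functions, for example $\{g\}$ for any non-computable $g$;
\item the completions of Peano arithmetic, the diagonally non-computable functions, or the separating sets of a computably inseparable pair of disjoint c.e.\ sets;
\item the functions which dominate all computable functions, or the sets which are cohesive for the primitive recursive sets.
\end{enumerate}
Then $\Th(\mw/\B) = \IPC$. Moreover, a Brouwer algebra of cardinality at most $\cc$ embeds into $\mw/\B$ if and only if its least element is meet-irreducible.
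\end{thm}

As in \cite{kuyper}, we view a downwards closed class $\A$ as a Kripke frame and build $p$-morphisms from it. The basic step is to find, above a given $f \in \A$, some $h \in \A$ such that $g \oplus h \notin \A$ for every previously chosen $g \not\leq_T f$. Coding in the style of Posner and Robinson \cite{posner-robinson} handles countably many $g$, but in a recursion of length $\cc$ there may be uncountably many. We therefore give each chosen function an \emph{address} in $2^{<\omega_1}$, in such a way that two functions with incomparable addresses automatically have their join outside $\A$. Only countably many $g$ then need attention at each step. This use of a tree is borrowed from the constructions of completely separable almost disjoint families by Shelah \cite{shelah} and by Mildenberger, Raghavan and Stepr\=ans \cite{mrs}. Those constructions use hypotheses beyond ZFC. We need none, because an address can be recorded by choosing one side of each of countably many Dedekind cuts from a fixed list of $\aleph_1$ cuts. The property of cuts that we use comes from the theory of Kalimullin pairs \cite{kalimullin}.

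Section \ref{sec-prelim} collects what we need about Brouwer algebras. In section \ref{sec-cupping} we define \emph{cupping classes}, and in section \ref{sec-hif} we show that $\hif$ and $\trc$ are examples. Section \ref{sec-theory} contains the transfinite construction and its consequences. The remaining cases of Theorem \ref{thm-main} are proved in section \ref{sec-further}.

We identify subsets of $\omega$ with their characteristic functions, and rationals with their codes. A bar denotes the complement in $\omega$ or in $\omega^\omega$, and $f^{(n)}$ is the $n$th jump of $f$, with $f^{(0)} = f$. For finite or transfinite strings, $\sigma \subseteq \tau$ means that $\sigma$ is an initial segment of $\tau$. Concatenation is written $\star$. For a finite string $\sigma$, the notation $\{e\}^{f \oplus \sigma}(k){\downarrow}$ means that the computation halts without querying the second half of its oracle beyond the length of $\sigma$. An \emph{enumeration} of a non-empty set $S \subseteq \omega$ is a function in $\omega^\omega$ with range $S$. Finite sets count as countable. General references are Odifreddi \cite{odifreddi} for computability theory and Chagrov and Zakharyaschev \cite{cz} for Kripke semantics.

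\section{Brouwer algebras and Kripke frames}\label{sec-prelim}

A \emph{mass problem} is a subset of $\omega^\omega$. We write $\A \leq_w \B$ if every member of $\B$ computes a member of $\A$. The degrees of this preorder form the \emph{Muchnik lattice} $\mw$.

A \emph{Brouwer algebra} is a distributive lattice, with join $\oplus$, meet $\otimes$ and bounds $0 \neq 1$, in which for all $a,b$ there is a least $c$ with $a \oplus c \geq b$. This element is denoted by $a \to b$. Embeddings must preserve $\oplus$, $\otimes$, $\to$, $0$ and $1$. We interpret conjunction, disjunction, implication and falsity by $\oplus$, $\otimes$, $\to$ and $1$. The \emph{theory} $\Th(L)$ of a Brouwer algebra $L$ consists of the formulas which take the value $0$ under every valuation. It always contains IPC, and if $L_0$ embeds into $L_1$ then $\Th(L_1) \subseteq \Th(L_0)$.

For a non-empty preorder $X$, the upwards closed subsets of $X$, ordered by $\supseteq$, form a Brouwer algebra $\oo(X)$. Here $\oplus$ is intersection, $\otimes$ is union, and
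\[U \to V = \{x \in X \mid \forall y \geq x\,(y \in U \Rightarrow y \in V)\}.\]
Sending a mass problem to its upward closure identifies $\mw$ with $\oo(\omega^\omega,\leq_T)$. The \emph{factor} $\mw/\B$ is the quotient by the principal filter generated by the degree of $\B$. It is isomorphic to the interval below that degree.

\begin{prop}\label{prop-factor}{\rm (\cite[Proposition 5.2]{kuyper})}
If $\A \subseteq \omega^\omega$ is non-empty and downwards closed under $\leq_T$, then $\mw/\overline{\A}$ is isomorphic to $\oo(\A,\leq_T)$.
\end{prop}

\begin{defi}
A \emph{$p$-morphism} from a preorder $X$ onto a poset $P$ is an order-preserving surjection $\pi: X \to P$ such that, whenever $p \geq \pi(x)$, there is $y \geq x$ with $\pi(y) = p$.
\end{defi}

We use two standard facts, for which see \cite{cz}. First, if $\pi: X \to P$ is a $p$-morphism, then $U \mapsto \pi^{-1}(U)$ embeds $\oo(P)$ into $\oo(X)$. Second, every formula outside IPC fails in $\oo(P)$ for some finite poset $P$ with a least element. We will construct $p$-morphisms onto the following larger collection of posets.

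\begin{defi}
A poset is \emph{admissible} if it has a least element, it has cardinality at most $\cc$, and each of its countable chains has an upper bound.
\end{defi}

The next lemma is the usual representation by prime ideals, restricted so as to keep the number of ideals small.

\begin{lem}\label{lem-rep}
Let $L$ be a Brouwer algebra with $|L| \leq \cc$ in which $0$ is meet-irreducible. Then $L$ embeds into $\oo(P)$ for some admissible poset $P$. If in addition $1$ is join-irreducible, then $P$ can be chosen to have a greatest element.
\end{lem}
\begin{proof}
Suppose that $p$ is a prime ideal of $L$ and $a \to b \notin p$. There is no $c \in p$ with $b \leq a \oplus c$, so by the prime ideal theorem we can choose a prime ideal $w(p,a,b) \supseteq p \cup \{a\}$ which omits $b$.

By assumption $\{0\}$ is a prime ideal. If $1$ is join-irreducible, then so is $L \setminus \{1\}$. Starting from these one or two ideals, close under $w$ and under unions of non-empty countable chains, and order the resulting set $P$ of prime ideals by inclusion. The closure is reached in $\omega_1$ steps and $\cc^{\aleph_0} = \cc$, so $|P| \leq \cc$. Hence $P$ is admissible, and it has a greatest element if $1$ is join-irreducible.

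Let $e(a) = \{p \in P \mid a \in p\}$. Since the members of $P$ are prime ideals, $e: L \to \oo(P)$ preserves $\oplus$, $\otimes$, $0$ and $1$. Any ideal containing $a \to b$ and $a$ contains $b$, so $e(a \to b) \subseteq e(a) \to e(b)$. The ideals $w(p,a,b)$ give the reverse inclusion. Finally, if $b \not\leq a$ then $a \to b \neq 0$, and $w(\{0\},a,b) \in e(a) \setminus e(b)$. Thus $e$ is injective.
\end{proof}

\section{Cupping classes}\label{sec-cupping}

We want to code a set $K$ into a function in such a way that it can be decoded from positive information about any one of countably many given sets. We first say what decoding means.

\begin{defi}
Let $z \in \omega^\omega$ and $S,K \subseteq \omega$, with $S$ non-empty. We say that $S$ \emph{cups $z$ to $K$} if there is an index $e$ such that $\{e\}^{z \oplus u} = K$ for every enumeration $u$ of $S$.
\end{defi}

If $S$ cups $z$ to $K$, then $K \leq_T z \oplus S$, and $S$ cups every $y \geq_T z$ to $K$.

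For an irrational number $r$, let $C^0_r = \{q \in \mathbb{Q} \mid q < r\}$ and $C^1_r = \{q \in \mathbb{Q} \mid q > r\}$. We code $\mathbb{Q}$ bijectively, so these sets are complements of each other. The following lemma is a form of the known minimal pair property of a semicomputable set and its complement in the enumeration degrees; see Arslanov, Kalimullin and Cooper \cite{akc} and Kalimullin \cite{kalimullin}.

\begin{lem}\label{lem-cut}
If both $C^0_r$ and $C^1_r$ cup $z$ to $K$, then $K \leq_T z$.
\end{lem}
\begin{proof}
Let $e_0$ and $e_1$ be the two indices. Given $k$, use $z$ to search for non-empty finite sequences $\lambda,\rho$ of rationals such that $\max \lambda < \min \rho$ and
\[\{e_0\}^{z \oplus \lambda}(k){\downarrow} = \{e_1\}^{z \oplus \rho}(k){\downarrow}.\]
The search halts, since sufficiently long initial segments of enumerations of $C^0_r$ and $C^1_r$ qualify. For the pair that is found, either $\max\lambda < r$ or $r < \min\rho$. So $\lambda$ extends to an enumeration of $C^0_r$, or $\rho$ extends to an enumeration of $C^1_r$. In either case the common value is $K(k)$.
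\end{proof}

So some families of sets cannot be used together without revealing $K$. The next definition isolates the obstruction.

\begin{defi}
A tuple $(S_1,\dots,S_k)$ of subsets of $\omega$ is \emph{linked over $z$} if there is a $z$-c.e.\ set $W \subseteq \omega^k$ such that
\[S_1 \times \dots \times S_k \subseteq W \quad\text{and}\quad W \cap \left(\overline{S_1} \times \dots \times \overline{S_k}\right) = \emptyset.\]
A family $\F$ of subsets of $\omega$ is \emph{free over $z$} if no finite tuple of members of $\F$ is linked over $z$.
\end{defi}

We allow $k = 0$. In that case both products are the same singleton, so the empty tuple is not linked and the empty family is free. A single set is linked over $z$ exactly if it is $z$-c.e., and the linked pairs are the Kalimullin pairs relative to $z$ \cite{kalimullin}.

A linked tuple stays linked if we permute its entries, add an entry (ignore the new coordinate), or delete a repetition (identify the two coordinates). Also, the union of a chain of free families is free.

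\begin{lem}\label{lem-extend}
Let $\F$ be countable and free over $z$.
\begin{enumerate}[\rm (i)]
\item If $(Z_j)_{j \in J}$ is a countable family of sets, none of which is computable in $z$, then there are $Y_j \in \{Z_j,\overline{Z_j}\}$ such that $\F \cup \{Y_j \mid j \in J\}$ is free over $z$.
\item For all but countably many $Z \subseteq \omega$, the family $\F \cup \{Z\}$ is free over $z$.
\end{enumerate}
\end{lem}
\begin{proof}
(i): We can treat the $Z_j$ one at a time, so it suffices to consider a single set $Z \not\leq_T z$. Suppose that neither $\F \cup \{Z\}$ nor $\F \cup \{\overline{Z}\}$ is free. By the remarks above there are $S_1,\dots,S_k \in \F$ such that $(S_1,\dots,S_k,Z)$ and $(S_1,\dots,S_k,\overline{Z})$ are both linked, say by $W_0$ and $W_1$. For $\vec m \in \omega^k$ put $W_i[\vec m] = \{j \mid (\vec m,j) \in W_i\}$, and consider the $z$-c.e.\ set
\[W = \{\vec m \in \omega^k \mid W_0[\vec m] \cap W_1[\vec m] \neq \emptyset\}.\]
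If $\vec m \in \prod_i S_i$, then $W_0[\vec m] \supseteq Z$ and $W_1[\vec m] \supseteq \overline{Z}$. If these two $z$-c.e.\ sets were disjoint we would have $Z \leq_T z$, so $\vec m \in W$. If $\vec m \in \prod_i \overline{S_i}$, then $W_0[\vec m] \subseteq Z$ and $W_1[\vec m] \subseteq \overline{Z}$, so $\vec m \notin W$. Thus $W$ links $(S_1,\dots,S_k)$, contradicting the freeness of $\F$.

(ii): Suppose that $\F \cup \{Z\}$ is not free, and let $W$ link $(S_1,\dots,S_k,Z)$, where each $S_i$ is in $\F$. We claim that
\[Z = \Big\{j \;\Big|\; \exists \vec m \in \prod_i \overline{S_i}\ \big((\vec m,j) \in W\big)\Big\}.\]
If $j \notin Z$, there is no such $\vec m$ by the choice of $W$. If $j \in Z$, then the $z$-c.e.\ set $\{\vec m \mid (\vec m,j) \in W\}$ contains $\prod_i S_i$, so by freeness it meets $\prod_i \overline{S_i}$. This proves the claim. Hence $Z$ is c.e.\ in the join of $z$ with finitely many members of $\F$, and only countably many sets are of this kind.
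\end{proof}

Our constructions will use freeness in the following form. Fix bijections $m \mapsto ((m)^s_0,\dots,(m)^s_s)$ from $\omega$ to $\omega^{s+1}$, computable uniformly in $s$.

\begin{lem}\label{lem-choice}
Let $S_0,\dots,S_s$ belong to a family which is free over $z$, and let $W \subseteq \omega$ be $z$-c.e. Then there is $m \in \omega$ such that
\begin{equation}\label{eq-choice}
\text{for all } i \leq s: \qquad m \in W \Leftrightarrow (m)^s_i \notin S_i.
\end{equation}
\end{lem}
\begin{proof}
Viewed as a subset of $\omega^{s+1}$, the set $W$ does not link $(S_0,\dots,S_s)$. So it omits a point of $\prod_i S_i$ or contains a point of $\prod_i \overline{S_i}$. Let $m$ be the code of such a point.
\end{proof}

Given a number $m$ satisfying \eqref{eq-choice}, we can decide whether $m \in W$ from $z$ and an enumeration of any single $S_i$: wait until $m$ appears in $W$ or $(m)^s_i$ appears in $S_i$. Exactly one of these happens. For $s = 0$, this is the device in the proof of the Posner--Robinson theorem given by Jockusch and Shore \cite{jockusch-shore}.

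\begin{defi}\label{defi-cupping}
A non-empty class $\A \subseteq \omega^\omega$ which is downwards closed under $\leq_T$ is a \emph{cupping class} if there are $n \in \omega$ and $K \subseteq \omega$ such that for every $f \in \A$:
\begin{enumerate}
\item[(C1)] $K \not\leq_T f^{(n)}$;
\item[(C2)] for every countable family $\F$ which is free over $f^{(n)}$, there is $h \in \A$ such that $h \geq_T f$ and every member of $\F$ cups $h^{(n)}$ to $K$.
\end{enumerate}
\end{defi}

The definition places no bound on the size of $\A$, and yet (C2) involves only countable families. It can therefore be verified by an ordinary construction in $\omega$ stages.

\section{Hyperimmune-freeness and traceability give cupping classes}\label{sec-hif}

A function $f$ is \emph{hyperimmune-free} if each $g \leq_T f$ is bounded by a computable function. A \emph{trace} for $g$ is a sequence $(D_k)_{k \in \omega}$ of finite sets, given by canonical indices, such that $g(k) \in D_k$ for all $k$. It has \emph{bound} $b$ if $|D_k| \leq b(k)$ for all $k$. Following Terwijn and Zambella \cite{terwijn-zambella}, $f$ is \emph{computably traceable} if there is a computable, non-decreasing and unbounded function $b$ such that each $g \leq_T f$ has a computable trace with bound $b$. Both classes are downwards closed and contain the computable functions, and $\trc \subseteq \hif$.

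We use the perfect trees of Miller and Martin \cite{miller-martin}. The idea of combining them with Posner--Robinson coding, so that the construction can be recovered with the help of $f'$, is due to Kuyper \cite[Theorem 6.1]{kuyper}. He codes against one set, used as an oracle. We code against a whole free family, and the decoding uses positive information only.

\begin{prop}\label{prop-tree}
Let $f \in \omega^\omega$, let $K \subseteq \omega$ and let $\F$ be countable and free over $f'$. Then there is $G \subseteq \omega$ such that:
\begin{enumerate}[\rm (i)]
\item every function $g \leq_T f \oplus G$ has an $f$-computable trace with bound $k \mapsto 2^k$;
\item every member of $\F$ cups $f' \oplus G$ to $K$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{lem-extend} we may assume that $\F$ is non-empty. List it as $S_0,S_1,\dots$, allowing repetitions.

A \emph{tree} is a total map $T: 2^{<\omega} \to 2^{<\omega}$ such that $T(\sigma \star 0)$ and $T(\sigma \star 1)$ are always incomparable extensions of $T(\sigma)$. Its \emph{branches} are the sets $\bigcup_k T(X \restriction k)$ for $X \in 2^\omega$. We write $T[\rho]$ for the tree $\sigma \mapsto T(\rho \star \sigma)$.

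We define $f$-computable trees $T_s$, together with indices $t_s$ for them relative to $f$. Let $T_0$ be the identity. Given $T_s$, let
\[U_{s,m} = T_s[K(s) \star 0^m \star 1]\]
and
\[W_s = \left\{m \;\middle|\; \exists \rho\, \exists k\, \forall \tau \supseteq \rho\ \left(\{s\}^{f \oplus U_{s,m}(\tau)}(k){\uparrow}\right)\right\}.\]
The set $W_s$ is c.e.\ in $f'$, uniformly in $s$, $t_s$ and $K(s)$. Let $m_s$ satisfy \eqref{eq-choice} for $W_s$ and $S_0,\dots,S_s$, and write $U = U_{s,m_s}$. There are two cases.

If $m_s \in W_s$, let $(\rho,k)$ be the first witness found by a fixed $f'$-computable search, and let $T_{s+1} = U[\rho]$. Then $\{s\}^{f \oplus X}(k){\uparrow}$ for every branch $X$ of $T_{s+1}$.

If $m_s \notin W_s$, then for all $\rho$ and $k$ a fixed $f$-computable search finds a string $\tau(\rho,k) \supseteq \rho$ with $\{s\}^{f \oplus U(\tau(\rho,k))}(k){\downarrow}$. Define a tree $\theta$ by
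\[\theta(\emptyset) = \tau(\emptyset,0), \qquad \theta(\sigma \star j) = \tau(\theta(\sigma) \star j, |\sigma|+1) \quad (j = 0,1),\]
and let $T_{s+1} = U \circ \theta$. Then $\{s\}^{f \oplus T_{s+1}(\sigma)}(|\sigma|){\downarrow}$ for every $\sigma$.

In both cases we let $t_{s+1}$ be the index given by this description. Thus $f'$ uniformly computes $t_{s+1}$ from $s$, $t_s$, $K(s)$, $m_s$ and the information which case applies. Every branch of $T_{s+1}$ is a branch of $T_s$, and $T_{s+1}(\emptyset)$ properly extends $T_s(\emptyset)$. By compactness there is a unique set $G$ which is a branch of every $T_s$.

For (i), suppose that $g = \{s\}^{f \oplus G}$ is total. Then the second case applied at stage $s$, so
\[D_k = \left\{\{s\}^{f \oplus T_{s+1}(\sigma)}(k) \;\middle|\; |\sigma| = k\right\}\]
is an $f$-computable trace for $g$ with $|D_k| \leq 2^k$.

For (ii), fix $i$. We describe a single procedure which computes $K$ from $f' \oplus G$ and an arbitrary enumeration of $S_i$. The finite data $t_i$ and $K \restriction i$ are built into the procedure. Suppose it has found $t_s$, where $s \geq i$. Using $f \oplus G$, it computes the unique $X \in 2^\omega$ with $G = \bigcup_k T_s(X \restriction k)$. Since $X$ begins with $K(s) \star 0^{m_s} \star 1$, this yields $K(s)$ and $m_s$. It then enumerates $W_s$ using $f'$, and at the same time looks for $(m_s)^s_i$ in the given enumeration of $S_i$. By \eqref{eq-choice} exactly one of $m_s \in W_s$ and $(m_s)^s_i \in S_i$ holds, so it learns which case applied. It can now compute $t_{s+1}$ and continue.
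\end{proof}

\begin{thm}\label{thm-hif}
$\hif$ and $\trc$ are cupping classes.
\end{thm}
\begin{proof}
Take $n = 1$ and $K = \emptyset''$. By Martin \cite{martin}, $\emptyset'' \leq_T f'$ holds if and only if $f$ computes a function which dominates all computable functions. No hyperimmune-free $f$ does so, and this gives (C1) for both classes.

For (C2), given $f$ and $\F$, take $G$ from Proposition \ref{prop-tree} and let $h = f \oplus G$. Since $f' \oplus G \leq_T h'$, every member of $\F$ cups $h'$ to $K$. It remains to check that $h$ belongs to the class. Let $g \leq_T h$, and let $(D_k)$ be an $f$-computable trace for $g$ with $|D_k| \leq 2^k$.

If $f \in \hif$, then $k \mapsto \max D_k$ is bounded by a computable function, and hence so is $g$. Thus $h \in \hif$.

If $f \in \trc$ with bound $b$, we compose traces as in \cite[Lemma 6.8]{kuyper}. The function sending $k$ to the canonical index of $D_k$ has a computable trace $(E_k)$ with bound $b$. Let $F_k$ be the union of the finite sets of size at most $2^k$ whose canonical index is in $E_k$. Then $(F_k)$ is a computable trace for $g$ with bound $2^k b(k)$. This bound does not depend on $g$, so $h \in \trc$.
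\end{proof}

\section{The theory of a cupping class}\label{sec-theory}

Fix a cupping class $\A$, with $n$ and $K$ as in Definition \ref{defi-cupping}, and abbreviate $f^{(n)}$ to $f^*$. Note that $f \leq_T g$ implies $f^* \leq_T g^*$.

By (C1) the set $K$ is not computable. So for each $X \subseteq \omega$, the real number with binary expansion $K \oplus X$ is irrational, and either side of its cut computes $K$. Choose distinct reals $r_\alpha$ of this form for $\alpha < \omega_1$, and write $C^i_\alpha$ for $C^i_{r_\alpha}$.

An \emph{address} is a binary sequence $\eta$ whose length $|\eta|$ is a countable ordinal. It determines the countable family
\[\F_\eta = \left\{C^{\eta(\alpha)}_\alpha \;\middle|\; \alpha < |\eta|\right\}.\]
We say that $z \in \omega^\omega$ \emph{carries} $\eta$ if every member of $\F_\eta$ cups $z$ to $K$. This property is preserved upwards under $\leq_T$. Two incomparable addresses differ at some $\alpha$ in the domain of both, so Lemma \ref{lem-cut} gives:
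\begin{equation}\label{eq-carry}
\text{if $z$ carries two incomparable addresses, then } K \leq_T z.
\end{equation}

We first show that many addresses are available above any member of $\A$.

\begin{lem}\label{lem-addresses}
If $K \not\leq_T z$, then there are $\cc$ pairwise incomparable addresses $\eta$ such that $\F_\eta$ is free over $z$.
\end{lem}
\begin{proof}
Call $\eta$ \emph{good} if $\F_\eta$ is free over $z$. The empty address is good, and the union of a countable chain of good addresses is good.

We claim that every good $\eta$ has two incomparable good extensions. The sets $C^i_\alpha$ are pairwise distinct, so by Lemma \ref{lem-extend}(ii) there is a countable $\alpha \geq |\eta|$ such that both $\F_\eta \cup \{C^0_\alpha\}$ and $\F_\eta \cup \{C^1_\alpha\}$ are free over $z$. Fix $i \in \{0,1\}$. Each $C^0_\beta$ computes $K$, so none of them is computable in $z$. By Lemma \ref{lem-extend}(i), we can add to $\F_\eta \cup \{C^i_\alpha\}$ one of $C^0_\beta$ and $C^1_\beta$ for every $\beta$ with $|\eta| \leq \beta < \alpha$, keeping the family free. These choices define a good extension of $\eta$ of length $\alpha+1$ with value $i$ at $\alpha$. This proves the claim.

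Now choose good addresses $\eta_\sigma$ for $\sigma \in 2^{<\omega}$ such that $\eta_{\sigma \star 0}$ and $\eta_{\sigma \star 1}$ are incomparable extensions of $\eta_\sigma$. The addresses $\bigcup_k \eta_{X \restriction k}$, for $X \in 2^\omega$, are good and pairwise incomparable.
\end{proof}

The next proposition is what replaces the continuum hypothesis.

\begin{prop}\label{prop-sequence}
For every sequence $(f_\xi)_{\xi < \cc}$ in $\A$ there is a sequence $(h_\xi)_{\xi < \cc}$ in $\A$ such that for all $\xi < \cc$:
\begin{enumerate}[\rm (a)]
\item $f_\xi \leq_T h_\xi$ and $h_\xi^* \not\leq_T f_\xi^*$;
\item for every $\zeta < \xi$, either $h_\zeta^* \leq_T f_\xi^*$ or $K \leq_T h_\zeta^* \oplus h_\xi^*$.
\end{enumerate}
\end{prop}
\begin{proof}
By recursion on $\xi$ we choose $h_\xi$ together with an address $\eta_\xi$ carried by $h_\xi^*$, in such a way that the $\eta_\xi$ are pairwise distinct.

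At stage $\xi$, let $z = f_\xi^*$. By (C1) we can take a set $E$ of $\cc$ addresses as in Lemma \ref{lem-addresses}. Since the members of $E$ are pairwise incomparable, each $\eta_\zeta$ with $\zeta < \xi$ extends at most one of them. By \eqref{eq-carry}, $z$ carries at most one of them. As $|\xi| < \cc$, we can therefore choose $\eta_\xi \in E$ such that $z$ does not carry $\eta_\xi$, and $\eta_\xi \not\subseteq \eta_\zeta$ for all $\zeta < \xi$. In particular $\eta_\xi$ has not been used before.

Consider
\[N = \{\zeta < \xi \mid \eta_\zeta \subseteq \eta_\xi \text{ and } h_\zeta^* \not\leq_T z\}.\]
This set is countable, because $\eta_\xi$ has countably many initial segments and the $\eta_\zeta$ are distinct. For $\zeta \in N$, let $Z_\zeta \subseteq \omega$ be Turing equivalent to $h_\zeta^*$. By Lemma \ref{lem-extend}(i) there are $Y_\zeta \in \{Z_\zeta,\overline{Z_\zeta}\}$ such that the countable family
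\[\F = \F_{\eta_\xi} \cup \{Y_\zeta \mid \zeta \in N\}\]
is free over $z$. By (C2), choose $h_\xi \in \A$ with $h_\xi \geq_T f_\xi$ such that every member of $\F$ cups $h_\xi^*$ to $K$.

Then $h_\xi^*$ carries $\eta_\xi$ while $z$ does not, so $h_\xi^* \not\leq_T z$. This gives (a). For (b), let $\zeta < \xi$ be such that $h_\zeta^* \not\leq_T z$. If $\eta_\zeta \subseteq \eta_\xi$, then $\zeta \in N$, and so
\[K \leq_T Y_\zeta \oplus h_\xi^* \equiv_T h_\zeta^* \oplus h_\xi^*.\]
Otherwise $\eta_\zeta$ and $\eta_\xi$ are incomparable. Both are carried by $h_\zeta^* \oplus h_\xi^*$, which therefore computes $K$ by \eqref{eq-carry}.
\end{proof}

The functions $h_\xi$ organise $\A$ into a tree, which we can label with the elements of a given poset.

\begin{thm}\label{thm-pmorphism}
Let $\A$ be a cupping class. Then there is a $p$-morphism from $(\A,\leq_T)$ onto every admissible poset.
\end{thm}
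\begin{proof}
Let $P$ be admissible. List $\A \times P$ as $(f_\xi,p_\xi)_{\xi < \cc}$, allowing repetitions, and take $(h_\xi)_{\xi < \cc}$ from Proposition \ref{prop-sequence}. For $f \in \A$ put
\[I(f) = \{\xi < \cc \mid h_\xi^* \leq_T f^*\}.\]
Clearly $f \leq_T g$ implies $I(f) \subseteq I(g)$, and $\xi \in I(h_\xi)$. By (b) and (C1), for every $f \in \A$:
\begin{equation}\label{eq-two}
\text{if $\zeta < \xi$ both belong to $I(f)$, then } \zeta \in I(f_\xi).
\end{equation}

First we show that $\xi$ is the greatest element of $I(h_\xi)$. Suppose that $\theta > \xi$ belongs to $I(h_\xi)$. Then $\xi \in I(f_\theta)$ by \eqref{eq-two}, so $h_\theta^* \leq_T h_\xi^* \leq_T f_\theta^*$, contrary to (a). Next, $I(f_\xi) \subseteq I(h_\xi)$, and $\xi \notin I(f_\xi)$ by (a). Hence all elements of $I(f_\xi)$ are smaller than $\xi$. It follows that for every $f \in \A$:
\begin{equation}\label{eq-segment}
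\text{if } \xi \in I(f), \text{ then } I(f) \cap \xi = I(f_\xi).
\end{equation}
Indeed, the inclusion from left to right is \eqref{eq-two}, and the converse holds because $f_\xi^* \leq_T h_\xi^* \leq_T f^*$. In particular,
\begin{equation}\label{eq-successor}
I(h_\xi) = I(f_\xi) \cup \{\xi\}.
\end{equation}

Since $\xi = \max I(h_\xi)$, the functions $h_\xi^*$ are pairwise distinct. A function computes only countably many others, so each $I(f)$ is countable.

Let $\T = \{I(f) \mid f \in \A\}$, ordered by inclusion. It contains $\emptyset = I(f_0)$. If $J \subseteq I$ are in $\T$, then by \eqref{eq-segment} we have $J \cap \xi = I \cap \xi$ for all $\xi \in J$, so $J$ is an initial segment of $I$. The proper predecessors of $I$ in $\T$ therefore form a countable chain, and each has smaller order type than $I$.

We define $\ell: \T \to P$ by recursion on the order type of $I \in \T$, maintaining that $\ell(J) \leq \ell(I)$ for all $J \subseteq I$ in $\T$.
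\begin{itemize}
\item Let $\ell(\emptyset)$ be the least element of $P$.
\item Suppose that $I$ has a greatest element $\xi$. By \eqref{eq-segment}, $I(f_\xi) = I \setminus \{\xi\}$ is its greatest proper predecessor in $\T$. Let $\ell(I) = p_\xi$ if $p_\xi \geq \ell(I(f_\xi))$, and let $\ell(I) = \ell(I(f_\xi))$ otherwise.
\item Suppose that $I$ is non-empty and has no greatest element. The values of $\ell$ on its proper predecessors form a countable chain in $P$. Let $\ell(I)$ be an upper bound of this chain.
\end{itemize}

Now put $\pi(f) = \ell(I(f))$. This map is order-preserving. Suppose that $f \in \A$ and $p \geq \pi(f)$, and take $\xi$ with $(f_\xi,p_\xi) = (f,p)$. Then $h_\xi \geq_T f$, and $\pi(h_\xi) = p$ by \eqref{eq-successor} and the second clause. Applying this to $f_0$, which is sent to the least element of $P$, we see that $\pi$ is surjective.
\end{proof}

\begin{thm}\label{thm-universal}
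Let $\A$ be a cupping class. Then $\Th(\mw/\overline{\A}) = \IPC$. Moreover, a Brouwer algebra of cardinality at most $\cc$ embeds into $\mw/\overline{\A}$ if and only if its least element is meet-irreducible.
\end{thm}
\begin{proof}
By Proposition \ref{prop-factor} and Theorem \ref{thm-pmorphism}, $\oo(P)$ embeds into $\mw/\overline{\A}$ for every admissible $P$. Finite posets with a least element are admissible, so the theory is IPC. By Lemma \ref{lem-rep}, every Brouwer algebra of size at most $\cc$ with meet-irreducible $0$ embeds.

Conversely, if $\A$ is the union of two upwards closed subsets, then one of them contains a computable function and hence equals $\A$. So $0$ is meet-irreducible in $\oo(\A)$, and therefore in all of its subalgebras.
\end{proof}

The bound $\cc$ cannot be raised. The ordinal $\cc^+ + 1$ is a Brouwer algebra with meet-irreducible $0$, but there is no strictly decreasing sequence of subsets of $\omega^\omega$ of length $\cc^+$.

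We can now answer Kuyper's questions. For the hyperimmune-free functions we also obtain a complete description of the $p$-morphic images.

\begin{cor}\label{cor-hif}
The conclusions of Theorem \ref{thm-universal} hold for $\hif$ and $\trc$. In particular,
\[\Th(\mw/\overline{\hif}) = \Th(\mw/\overline{\trc}) = \IPC.\]
Furthermore, a poset is a $p$-morphic image of $(\hif,\leq_T)$ if and only if it is admissible.
\end{cor}
\begin{proof}
By Theorems \ref{thm-hif}, \ref{thm-pmorphism} and \ref{thm-universal}, it only remains to show that $P$ is admissible whenever there is a $p$-morphism $\pi: \hif \to P$. Clearly $|P| \leq \cc$, and the image of a computable function is least in $P$. A non-empty countable chain in $P$ has a cofinal sequence $p_0 \leq p_1 \leq \cdots$, which we can lift to a sequence $g_0 \leq_T g_1 \leq_T \cdots$ with $\pi(g_k) = p_k$. By Miller and Martin \cite[Theorem 2.2]{miller-martin}, every countable chain in $\hif$ has an upper bound in $\hif$. The image of such a bound for the $g_k$ is an upper bound for the given chain.
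\end{proof}

Sorbi \cite{sorbi} showed that a finite Brouwer algebra embeds into the Medvedev lattice exactly if $0$ is meet-irreducible and $1$ is join-irreducible. For the Muchnik lattice, the same criterion holds up to size $\cc$.

\begin{cor}
A Brouwer algebra of cardinality at most $\cc$ embeds into $\mw$ if and only if $0$ is meet-irreducible and $1$ is join-irreducible.
\end{cor}
\begin{proof}
The conditions are necessary because the Turing degrees have a least element and are directed. If $L$ satisfies them, then by Lemma \ref{lem-rep} it embeds into $\oo(P)$ for an admissible $P$ with a greatest element. Take a $p$-morphism from $\hif$ onto $P$, and extend it by sending all other functions to that greatest element. Since $\hif$ is downwards closed, the extension is a $p$-morphism from $(\omega^\omega,\leq_T)$ onto $P$. Hence $\oo(P)$ embeds into $\mw$.
\end{proof}

\section{Further cupping classes}\label{sec-further}

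\subsection{Generic extensions}

Our remaining examples come from finite extension arguments. Recall that $G \subseteq \omega$ is \emph{1-generic over $z$} if, for every $z$-c.e.\ set $V$ of binary strings, some initial segment of $G$ belongs to $V$ or has no extension in $V$. In that case $(z \oplus G)' \equiv_T z' \oplus G$; see Jockusch \cite{jockusch}. A set which is 1-generic over $f^{(n)}$ is 1-generic over each $f^{(j)}$ with $j \leq n$, so by induction it satisfies
\begin{equation}\label{eq-jump}
(f \oplus G)^{(n)} \equiv_T f^{(n)} \oplus G.
\end{equation}

The following is a version of the Posner--Robinson theorem for free families. For two sets, the idea that linked pairs are the only obstruction to such simultaneous coding underlies Kalimullin's degree-theoretic characterisation of his pairs \cite{kalimullin}.

\begin{prop}\label{prop-generic}
Let $z \in \omega^\omega$, let $K \subseteq \omega$, let $\F$ be countable and free over $z$, and let $c_0,c_1,\dots$ be functions not computable in $z$. Then there is a set $G$, 1-generic over $z$, such that $z \oplus G$ computes none of the $c_j$ and every member of $\F$ cups $z \oplus G$ to $K$.
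\end{prop}
\begin{proof}
As before we may assume that $\F = \{S_0,S_1,\dots\}$ is non-empty. Let $V_0,V_1,\dots$ be the standard listing of the $z$-c.e.\ sets of binary strings. We build $G = \bigcup_s \sigma_s$, starting from $\sigma_0 = \emptyset$. Given $\sigma_s$, write
\[\sigma_{s,m} = \sigma_s \star K(s) \star 0^m \star 1.\]
If $s = 2e$, a \emph{witness for $m$} is a string $\tau \supseteq \sigma_{s,m}$ in $V_e$. If $s = 2\langle e,j \rangle + 1$, a witness for $m$ is a triple $(\tau_0,\tau_1,k)$ such that $\tau_0,\tau_1 \supseteq \sigma_{s,m}$ and
\[\{e\}^{z \oplus \tau_0}(k){\downarrow} \neq \{e\}^{z \oplus \tau_1}(k){\downarrow}.\]
The set $W_s$ of numbers which have a witness is $z$-c.e., uniformly in $s$, $\sigma_s$ and $K(s)$. Let $m_s$ satisfy \eqref{eq-choice} for $W_s$ and $S_0,\dots,S_s$.

If $m_s \notin W_s$, let $\sigma_{s+1} = \sigma_{s,m_s}$. Otherwise take the first witness for $m_s$ found by a fixed $z$-computable search. At an even stage let $\sigma_{s+1}$ be this witness. At an odd stage let $\sigma_{s+1} = \tau_b$, where $b$ is chosen so that $\{e\}^{z \oplus \tau_b}(k) \neq c_j(k)$.

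The even stages make $G$ 1-generic over $z$. Suppose that $\{e\}^{z \oplus G} = c_j$, and let $s = 2\langle e,j \rangle + 1$. Then $m_s \notin W_s$, so for each $k$ all convergent computations $\{e\}^{z \oplus \tau}(k)$ with $\tau \supseteq \sigma_{s+1}$ have the same value, namely $c_j(k)$. Searching for such computations gives $c_j \leq_T z$, a contradiction.

Finally, fix $i$. We compute $K$ from $z \oplus G$ and an arbitrary enumeration of $S_i$, with $\sigma_i$ and $K \restriction i$ built into the procedure. Suppose that $\sigma_s$ is known, where $s \geq i$. We read $K(s)$ and $m_s$ off $G$, and use \eqref{eq-choice} to decide whether $m_s \in W_s$. If not, then $\sigma_{s+1} = \sigma_{s,m_s}$. If so, we repeat the search for the first witness. At an even stage this gives $\sigma_{s+1}$. At an odd stage $\tau_0$ and $\tau_1$ are incomparable, and $\sigma_{s+1}$ is the one which is an initial segment of $G$. Thus we recover every $\sigma_s$ with $s \geq i$, and with them all of $K$.
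\end{proof}

\subsection{Turing degrees, Peano arithmetic and jump classes}

For $R \subseteq \omega \times \omega$, let
\[\HH_R = \{g \in \omega^\omega \mid \forall k\, ((k,g(k)) \notin R)\}.\]
Call a mass problem \emph{$n$-basic} if it is a singleton, or is of the form $\HH_R$ with $R$ c.e.\ in $\emptyset^{(n)}$.

\begin{thm}\label{thm-basic}
Let $n \in \omega$, and let $\B$ be a non-empty union of countably many $n$-basic mass problems such that no member of $\B$ is computable in $\emptyset^{(n)}$. Then
\[\A = \{f \in \omega^\omega \mid f^{(n)} \text{ computes no member of } \B\}\]
is a cupping class. In particular, $\Th(\mw/\overline{\A}) = \IPC$.
\end{thm}
\begin{proof}
The class $\A$ is non-empty and downwards closed. Let $K \subseteq \omega$ be Turing equivalent to some member of $\B$. Then (C1) holds.

For (C2), let $f \in \A$, put $z = f^{(n)}$, and let $\F$ be countable and free over $z$. Let $c_0,c_1,\dots$ list $z'$ together with the functions that occur as singletons in the given union. None of these is computable in $z$. Take $G$ from Proposition \ref{prop-generic} and let $h = f \oplus G$. By \eqref{eq-jump} we have $h^{(n)} \equiv_T z \oplus G$. So every member of $\F$ cups $h^{(n)}$ to $K$, and $h^{(n)}$ computes none of the $c_j$.

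To see that $h \in \A$, it remains to rule out that $\{e\}^{z \oplus G} \in \HH_R$ for some $e$ and some $\HH_R$ in the union. Suppose that this happens. The set
\[V = \left\{\tau \;\middle|\; \exists k\, \left(\{e\}^{z \oplus \tau}(k){\downarrow} \text{ and } (k,\{e\}^{z \oplus \tau}(k)) \in R\right)\right\}\]
is $z$-c.e.\ and contains no initial segment of $G$. By genericity, some $\sigma \subseteq G$ has no extension in $V$. Given $k$, search for $\tau \supseteq \sigma$ with $\{e\}^{z \oplus \tau}(k){\downarrow}$ and output the value. The search halts because $\{e\}^{z \oplus G}$ is total. This defines a $z$-computable member of $\HH_R$, which contradicts $f \in \A$.

The last statement follows from Theorem \ref{thm-universal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Theorem \ref{thm-universal}, it suffices to show that each of the listed problems is Muchnik equivalent to the complement of a cupping class. For (i) this is Theorem \ref{thm-hif}.

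For (ii) and (iii) we use Theorem \ref{thm-basic} with $n = 0$, in which case $\overline{\A} \equiv_w \B$. A countable problem is a countable union of singletons. The diagonally non-computable functions form $\HH_R$ for $R = \{(k,j) \mid \{k\}(k){\downarrow} = j\}$. The separating sets of disjoint c.e.\ sets $A$ and $B$ form $\HH_R$ for
\[R = (A \times \{0\}) \cup (B \times \{1\}) \cup \{(k,j) \mid j \geq 2\}.\]
It is well known that the problem of finding a completion of Peano arithmetic is Muchnik equivalent to that of separating its provable sentences from its refutable ones (see \cite{odifreddi}).

For (iv) we use Theorem \ref{thm-basic} with $n = 1$. By Martin's theorem, $f$ computes a function dominating all computable functions if and only if $f'$ computes the member of the 1-basic problem $\{\emptyset''\}$. By Jockusch and Stephan \cite{jockusch-stephan}, $f$ computes an infinite set which is cohesive for the primitive recursive sets if and only if $f'$ computes a $\{0,1\}$-valued function which is diagonally non-computable relative to $\emptyset'$. These functions form a non-empty 1-basic problem with no $\emptyset'$-computable member.
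\end{proof}

The examples in (ii) also show why the functions in Proposition \ref{prop-sequence} have to be chosen with care. Let $\A = \{f \mid K \not\leq_T f\}$, where $K$ is not computable. For each $h \in \A$, the set $\{G \in 2^\omega \mid K \leq_T h \oplus G\}$ is meagre. So if $X \subseteq \A \cap 2^\omega$ is a non-meagre set of non-computable sets, then no $h \in \A$ satisfies $g \oplus h \notin \A$ for all $g \in X$. It is consistent that there is such an $X$ of size $\aleph_1 < \cc$. For this class, then, the direct extension of Kuyper's splitting property to all sets of size less than $\cc$ is not provable in ZFC.

The proof of Theorem \ref{thm-basic} uses the fact that the values of a member of $\HH_R$ can be chosen independently of each other. It does not apply to arbitrary $\Pi^0_1$ classes, and we leave the following open.

\begin{question}
Is $\Th(\mw/\B) = \IPC$ when $\B$ is the class of Martin-L\"of random sets? Does this hold for every non-empty $\Pi^0_1$ class $\B \subseteq 2^\omega$ without computable members?
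\end{question}

\begin{thebibliography}{99}

\bibitem{akc}
M.~M. Arslanov, I.~Sh. Kalimullin, and S.~B. Cooper, \emph{Splitting properties of total enumeration degrees}, Algebra and Logic \textbf{42} (2003), 1--13.

\bibitem{cz}
A.~Chagrov and M.~Zakharyaschev, \emph{Modal logic}, Clarendon Press, 1997.

\bibitem{gssss}
H.~Ganchev, P.~Shafer, T.~A. Slaman, A.~Sorbi, and M.~I. Soskova, \emph{Intuitionism and computing with partial information}, preprint, 2026, arXiv:2605.20841.

\bibitem{jockusch}
C.~G. Jockusch, \emph{Degrees of generic sets}, Recursion theory: its generalisations and applications (F.~R. Drake and S.~S. Wainer, eds.), Cambridge University Press, 1980, pp.~110--139.

\bibitem{jockusch-shore}
C.~G. Jockusch and R.~A. Shore, \emph{Pseudo-jump operators. II: Transfinite iterations, hierarchies and minimal covers}, The Journal of Symbolic Logic \textbf{49} (1984), 1205--1236.

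\bibitem{jockusch-stephan}
C.~G. Jockusch and F.~Stephan, \emph{A cohesive set which is not high}, Mathematical Logic Quarterly \textbf{39} (1993), 515--530.

\bibitem{kalimullin}
I.~Sh. Kalimullin, \emph{Definability of the jump operator in the enumeration degrees}, Journal of Mathematical Logic \textbf{3} (2003), 257--267.

\bibitem{kuyper}
R.~Kuyper, \emph{Natural factors of the Muchnik lattice capturing IPC}, Annals of Pure and Applied Logic \textbf{164} (2013), 1025--1036, arXiv:1210.6538.

\bibitem{kuyper-medvedev}
R.~Kuyper, \emph{Natural factors of the Medvedev lattice capturing IPC}, Archive for Mathematical Logic \textbf{53} (2014), 865--879, arXiv:1311.2010.

\bibitem{martin}
D.~A. Martin, \emph{Classes of recursively enumerable sets and degrees of unsolvability}, Zeitschrift f\"ur Mathematische Logik und Grundlagen der Mathematik \textbf{12} (1966), 295--310.

\bibitem{medvedev}
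Yu.~T. Medvedev, \emph{Degrees of difficulty of the mass problems}, Doklady Akademii Nauk SSSR \textbf{104} (1955), 501--504.

\bibitem{mrs}
H.~Mildenberger, D.~Raghavan, and J.~Stepr\=ans, \emph{Splitting families and complete separability}, Canadian Mathematical Bulletin \textbf{57} (2014), 119--124.

\bibitem{miller-martin}
W.~Miller and D.~A. Martin, \emph{The degrees of hyperimmune sets}, Zeitschrift f\"ur Mathematische Logik und Grundlagen der Mathematik \textbf{14} (1968), 159--166.

\bibitem{muchnik}
A.~A. Muchnik, \emph{On strong and weak reducibilities of algorithmic problems}, Sibirskii Matematicheskii Zhurnal \textbf{4} (1963), 1328--1341.

\bibitem{odifreddi}
P.~Odifreddi, \emph{Classical recursion theory}, North-Holland, 1989.

\bibitem{posner-robinson}
D.~B. Posner and R.~W. Robinson, \emph{Degrees joining to $0'$}, The Journal of Symbolic Logic \textbf{46} (1981), 714--722.

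\bibitem{shelah}
S.~Shelah, \emph{MAD saturated families and SANE player}, Canadian Journal of Mathematics \textbf{63} (2011), 1416--1435.

\bibitem{skvortsova}
E.~Z. Skvortsova, \emph{A faithful interpretation of the intuitionistic propositional calculus by means of an initial segment of the Medvedev lattice}, Sibirskii Matematicheskii Zhurnal \textbf{29} (1988), 171--178.

\bibitem{sorbi}
A.~Sorbi, \emph{Embedding Brouwer algebras in the Medvedev lattice}, Notre Dame Journal of Formal Logic \textbf{32} (1991), 266--275.

\bibitem{sorbi-terwijn}
A.~Sorbi and S.~A. Terwijn, \emph{Intuitionistic logic and Muchnik degrees}, Algebra Universalis \textbf{67} (2012), 175--188.

\bibitem{terwijn-zambella}
S.~A. Terwijn and D.~Zambella, \emph{Computational randomness and lowness}, The Journal of Symbolic Logic \textbf{66} (2001), 1199--1205.

\end{thebibliography}
\end{document}
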